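\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\eps{\varepsilon}
\DeclareMathOperator{\BRS}{BRS}

\begin{document}

\title[Balanced Room squares]{Balanced Room squares from Hadamard matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that, for all sufficiently large $n$, a balanced Room square of order $n$ exists if and only if there is a Hadamard matrix of order $n$. Up to finitely many orders, this answers the question of which Hadamard orders admit a complete balanced Howell rotation, a problem going back to Parker and Mood in 1955. Every large Hadamard $3$-design arises from such a square, and rows and columns can be balanced simultaneously.

The proof rests on a clique decomposition theorem for multipartite graphs in which only the common neighbourhoods of pairs of vertices are controlled.
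\end{abstract}

\maketitle

\section{Introduction}

Room squares were used to schedule bridge tournaments long before they became a standard topic of design theory. Let $T$ be a set of $n$ \emph{teams}, with $n$ even. A \emph{Room square} of order~$n$ is an $(n-1)\times(n-1)$ array whose cells are either empty or contain a pair of teams, such that every team occurs once in each row and once in each column, and every pair occurs once in the array. Room squares exist for all even $n\ne4,6$~\cite{MW75}. The survey~\cite{DS92} gives further background.

A Room square is \emph{ordered} if each of its pairs is given an order. Every row then splits $T$ into two halves, the first entries and the second entries. The square is \emph{balanced}, and is denoted by $\BRS(n)$, if these $2(n-1)$ halves are the blocks of a $2$-$(n,n/2,n/2-1)$ design. In duplicate bridge the rows are boards, the columns are rounds, and the order says which team sits North--South. Two teams \emph{compete} on a board if they play it in the same direction. Balance means that all pairs of teams compete equally often, and the schedule is then called a \emph{complete balanced Howell rotation}.

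The \emph{pattern} of an ordered Room square is the $(n-1)\times n$ matrix $M$ with $M(i,t)=1$ if $t$ is a first entry in row~$i$, and $M(i,t)=-1$ otherwise. The number of boards on which $t$ and $t'$ compete is
\begin{equation}\label{compete}
\frac12\Bigl(n-1+\sum_i M(i,t)M(i,t')\Bigr).
\end{equation}
Hence the square is balanced precisely when $M$, with a row of ones added, is a Hadamard matrix. The halves then form the associated Hadamard $3$-design. In particular, a $\BRS(n)$ can exist only if there is a Hadamard matrix of order~$n$.

The existence problem was raised by Parker and Mood~\cite{PM55}. Several infinite families have been found since, by means of finite fields and finite geometries. Each of them uses a special kind of Hadamard matrix, and even the orders $2^k$ were a problem of their own~\cite{And83,SV85}.

We show that the necessary condition is sufficient for all large~$n$. In fact, the Hadamard $3$-design can be prescribed arbitrarily and then extended to a Room square. Our threshold for $n$ is not explicit, so no particular small order is decided. The existence of a $\BRS(n)$ for all large multiples of~$4$ becomes equivalent to the Hadamard conjecture for large orders, which we do not address.

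Section~\ref{sec2} lists the known families and states the main result (Theorem~\ref{main}). There we deduce it from a theorem on clique decompositions (Theorem~\ref{dec}), which is proved in Section~\ref{sec3}. Section~\ref{sec4} concerns orders $n\equiv2\pmod4$, where exact balance is impossible (Theorem~\ref{conf}).

We write $a=b\pm c$ for $|a-b|\le c$. All concentration estimates are instances of Hoeffding's inequality~\cite{Hoe63}, for independent variables or for sampling without replacement.

\section{A table of known orders}\label{sec2}

Table~\ref{tab1} shows the principal infinite families of balanced Room squares known to us. In the table, $q$ is a prime power.

\begin{table}[ht]
\begin{tabular}{lll}
\hline
Order $n$ & Conditions & References\\
\hline
$q+1$ & $q\equiv3\pmod4$, $q>3$ & \cite{BH72}\\
$2(q+1)$ & $q\equiv3\pmod4$, $q>3$ & \cite{Sch73}\\
$2(q+1)$ & $q=2^ab+1$, $b$ odd, $b>9\cdot2^{3a}$ & \cite{DH82}\\
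$2^k$ & $k\ge3$ odd & \cite{And83}\\
$2^k$ & infinitely many even $k$ & \cite{SV85}\\
any Hadamard order & $n\ge n_0$ & Theorem~\ref{main}\\
\hline
\end{tabular}
\vskip 4mm
\caption{Infinite families of balanced Room squares.}\label{tab1}
\end{table}

The first three rows come from starters in finite fields. For refinements of the conditions on~$q$ and for further starter constructions, see~\cite{DS92}. The next two rows use the hyperplanes of binary affine spaces. The last row is new.

\begin{theorem}\label{main}
There is an $n_0$ such that, for $n\ge n_0$, a $\BRS(n)$ exists if and only if a Hadamard matrix of order $n$ exists. Moreover, every Hadamard $3$-design on $n\ge n_0$ points is formed by the halves of the rows of some $\BRS(n)$, and also by the halves of the columns of the same square.
\end{theorem}

Thus a $\BRS(2^k)$ exists for all but finitely many~$k$. More generally, by Seberry's theorem on Hadamard matrices~\cite{Seb76}, for every odd $u$ there is a $\BRS(2^ku)$ for all sufficiently large~$k$.

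We shall obtain the square from a decomposition of a $4$-partite graph into copies of $K_4$. Let $G$ be a $k$-partite graph with parts $V_1,\ldots,V_k$. For a set $S$ of vertices outside $V_j$, let $N_j(S)$ be the set of their common neighbours in $V_j$, so that $N_j(\emptyset)=V_j$. We call $G$ \emph{divisible} if every vertex $u$ has the same number $\deg(u)$ of neighbours in each of the other $k-1$ parts. This is necessary for a \emph{$K_k$-decomposition}, that is, a partition of the edges into copies of $K_k$.

\begin{theorem}\label{dec}
Fix $k\ge3$ and $d,\theta\in(0,1)$, and let $n$ be sufficiently large. Let $G$ be a divisible $k$-partite graph such that
\begin{equation}\label{pairs}
|N_j(S)|=\bigl(d^{|S|}\pm n^{-\theta}\bigr)n
\end{equation}
whenever $S$ is disjoint from $V_j$ and is empty, a single vertex, an edge, or a pair of vertices from one part. Then $G$ has a $K_k$-decomposition.
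\end{theorem}

The closest earlier result is a theorem of Keevash~\cite{Kee18}, stated below as Theorem~\ref{keevash}, which controls the common neighbourhoods of all sets up to a large fixed size. That hypothesis is not available for Hadamard matrices. For example, a Sylvester matrix has many quadruples of columns with constant product, and half of all sign patterns never occur on such a quadruple. In the graph that we need, this produces sets of four vertices with no common neighbour in some part.

Besides the given matrix, our graph involves two auxiliary tournaments.

\begin{lemma}\label{tour}
Let $V$ be a set of sufficiently large size $N$, and let $\mathcal S$ be a family of at most $N^2$ subsets of $V$. Let $s_v=N/2\pm N^{2/3}$, $v\in V$, be integers with sum $\binom N2$. Then there is a tournament on $V$ with out-degrees $s_v$, containing any one prescribed directed Hamilton cycle, such that
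\begin{enumerate}
\item[(i)] any two vertices have $N/4+O(N^{4/5})$ common out-neighbours and $N/4+O(N^{4/5})$ common in-neighbours;
\item[(ii)] every vertex has $|S|/2+O(N^{4/5})$ out-neighbours and $|S|/2+O(N^{4/5})$ in-neighbours in each $S\in\mathcal S$.
\end{enumerate}
\end{lemma}

\begin{proof}
With high probability a random tournament satisfies (i) and (ii), has out-degrees $N/2\pm N^{2/3}$, and has at least $N/5$ paths $v\to w\to v'$ for all $v\ne v'$. Fix such a tournament, and reverse arcs where necessary so that it contains the prescribed cycle.

As long as some $v$ has out-degree above $s_v$, some $v'$ has out-degree below $s_{v'}$. Reverse a path $v\to w\to v'$ that uses no arc of the cycle and whose middle vertex $w$ has served as a middle vertex fewer than $N^{4/5}$ times. This leaves the out-degree of $w$ unchanged. Every vertex is an end of $O(N^{2/3})$ such paths, so there are $O(N^{5/3})$ steps. Consequently only $o(N)$ vertices are ever excluded as middle vertices, and $O(N^{4/5})$ arcs are reversed at any one vertex. A suitable path is therefore always available, and (i) and (ii) persist.
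\end{proof}

\begin{theorem}\label{pattern}
Let $n$ be even and sufficiently large. Let $M$ be an $(n-1)\times n$ matrix with entries $\pm1$ and zero row sums, in which any two rows, and any two columns, have inner product at most $n^{2/3}$ in absolute value. Then, after some rows of $M$ are multiplied by $-1$, there is an ordered Room square such that both the square and its transpose have pattern~$M$.
\end{theorem}

\begin{proof}
Index the rows of $M$ by $\Z_{n-1}$ and the columns by $T$. Multiplying the rows by independent random signs, we may assume that all column sums are at most $n^{2/3}$ in absolute value. This does not affect the hypotheses. Each of the four pairs of signs now occurs $n/4+O(n^{2/3})$ times in any two rows, and in any two columns.

Let $s_t$ be the number of entries $1$ in column~$t$. Then $s_t=n/2\pm n^{2/3}$ and $\sum_ts_t=\binom n2$. Lemma~\ref{tour} gives a tournament $A$ on $T$ with out-degrees $s_t$, where $\mathcal S$ consists of the sets $\{t:M(i,t)=1\}$ and their complements. It also gives a tournament $B$ on $\Z_{n-1}$ with all out-degrees $(n-2)/2$ and containing all arcs $i\to i+1$, where $\mathcal S$ consists of the sets $\{i:M(i,t)=1\}$ and their complements.

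Define a graph $G$ with four parts
\[
R=\{r_i\},\quad C=\{c_i\}\quad(i\in\Z_{n-1}),\qquad X=\{x_t\},\quad Y=\{y_t\}\quad(t\in T),
\]
and the following edges:
\begin{itemize}
\item $r_ix_t$ and $c_ix_t$ if $M(i,t)=1$;
\item $r_iy_t$ and $c_iy_t$ if $M(i,t)=-1$;
\item $x_ty_{t'}$ if $t\to t'$ in $A$;
\item $r_ic_j$ if $i\to j$ in $B$, or if $i=j+1$.
\end{itemize}
The two alternatives in the last line exclude each other. So $r_i$ and $c_i$ have $n/2$ neighbours in each other part, $x_t$ has $s_t$, and $y_t$ has $n-1-s_t$. Hence $G$ is divisible.

We check \eqref{pairs} with $d=1/2$ and $\theta=1/6$. It is clear for $|S|\le1$. For a pair $S$ of the kind considered there, we count common neighbours in a part that $S$ does not meet.
\begin{itemize}
\item Suppose that both vertices are joined to this part according to $M$. Then we count a pair of signs in two rows or two columns of $M$. These rows or columns are distinct, because neither $r_ic_i$ nor $x_ty_t$ is an edge.
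\item Suppose that both are joined to it according to a tournament. Then they lie in the same part, and Lemma~\ref{tour}(i) applies.
\item Otherwise one is joined according to $M$ and the other according to a tournament, and Lemma~\ref{tour}(ii) applies.
\end{itemize}
The extra edges $r_{j+1}c_j$ change these counts by at most~$2$. In every case the result is $n/4+O(n^{4/5})$.

By Theorem~\ref{dec}, $G$ has a $K_4$-decomposition. For each of its cliques $\{r_i,c_j,x_t,y_{t'}\}$, put $(t,t')$ into cell $(i,j)$. The edges between $R$ and $C$ ensure that no cell is used twice. Exactly one of $x_ty_{t'}$ and $x_{t'}y_t$ is an edge, so every pair of teams occurs once. Exactly one of $r_ix_t$ and $r_iy_t$ is an edge, so $t$ occurs once in row~$i$, and it is a first entry precisely when $M(i,t)=1$. The same holds for column~$i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Necessity was shown in the introduction. Conversely, normalize a Hadamard matrix so that one row consists of ones, and delete this row. The remaining rows have sum zero and are orthogonal, and any two columns have inner product $-1$. Every Hadamard $3$-design is formed by the halves of the rows of such a matrix, and multiplying a row by $-1$ only exchanges its halves. Now apply Theorem~\ref{pattern}.
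\end{proof}

\section{Decomposing graphs with prescribed degrees}\label{sec3}

To prove Theorem~\ref{dec}, we cut $G$ into edge-disjoint pieces with polylogarithmically many vertices. A piece is so small that a bounded number of its vertices meets all sets with an abnormal common neighbourhood. The main task is to make every piece exactly divisible.

Cutting along a transversal design is the idea behind Wilson's weighting construction~\cite{Wil74}. As in the method of amalgamations~\cite{Hil84}, we first determine a system of numbers and only then distribute the edges. Removing single vertices by tiling their neighbourhoods is a standard step in iterative absorption; see~\cite{BKLOT17}.

We use two known theorems. The first is \cite[Theorem~1.7]{Kee18}, specialized to $K_k$ and constant density. The second is a special case of the blow-up lemma~\cite{KSS97}.

\begin{theorem}[Keevash]\label{keevash}
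For $k\ge3$ and $\rho>0$ there are $L\ge2$, $c>0$ and $m_0$ with the following property. Let $m\ge m_0$. Suppose that a divisible $k$-partite graph satisfies $|N_j(S)|=(\rho^{|S|}\pm c)m$ for all $j$ and all sets $S$ of at most $L$ vertices outside the $j$-th part. Then it has a $K_k$-decomposition.
\end{theorem}

\begin{theorem}[Koml\'os, S\'ark\"ozy, Szemer\'edi]\label{blowup}
For $k\ge3$ and $\rho>0$ there are $c>0$ and $m_0$ with the following property. Let a graph have $k-1$ parts of the same size $m\ge m_0$. Suppose that every vertex has at least $\rho m/2$ neighbours in each other part, and that there are $\rho|W||W'|\pm cm^2$ edges between any subsets $W,W'$ of two different parts. Then its vertices can be partitioned into copies of $K_{k-1}$.
\end{theorem}

We also need integral flows in an expander. For large $p$, choose permutations $\sigma_1,\ldots,\sigma_5$ of $\Z_p$, and form a digraph with an arc $(y,a)$ from $y$ to $\sigma_a(y)$ for all $y\in\Z_p$ and $1\le a\le5$. By Friedman's theorem~\cite{Fri08}, the permutations can be chosen so that the underlying $10$-regular multigraph has second eigenvalue at most~$7$. Then every set $S\subseteq\Z_p$ with $|S|\le p/2$ contains exactly one end of at least $|S|$ arcs.

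A \emph{flow} is an integer-valued function $\varphi$ on the arcs. Put
\[
\partial\varphi=\sum_{y,a}\varphi(y,a)\bigl(\mathbf 1_{\sigma_a(y)}-\mathbf 1_y\bigr).
\]
The notation $\|\cdot\|$ stands for the maximum norm.

\begin{lemma}\label{flow}
Let $b$ be a positive integer.
\begin{enumerate}
\item[(i)] If $f\colon\Z_p\to\Z$ has sum zero and $\|f\|\le b$, then $f=\partial\varphi$ for a flow with $\|\varphi\|\le b$.
\item[(ii)] If $f_1,\ldots,f_t$ are as in \textup{(i)} and $\sum_uf_u=0$, then $f_u=\partial\varphi_u$ for flows with $\|\varphi_u\|\le2b$ and $\sum_u\varphi_u=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sum of $f$ over a set $S$ is at most $b\min(|S|,p-|S|)$ in absolute value. This is at most $b$ times the number of arcs with exactly one end in $S$. So (i) follows from the integral max-flow min-cut theorem.

For (ii), take flows $\varphi'_u$ from (i) and let $\Phi=\sum_u\varphi'_u$. Then $\partial\Phi=0$ and $\|\Phi\|\le tb$. By the integrality theorem for circulations, the entries of $\Phi/t$ can be rounded up or down to give a flow $\Psi_t$ with $\partial\Psi_t=0$. We have $\|\Psi_t\|\le b$ and $\|\Phi-\Psi_t\|\le(t-1)b$. By induction, $\Phi=\Psi_1+\dots+\Psi_t$ with $\partial\Psi_u=0$ and $\|\Psi_u\|\le b$. Put $\varphi_u=\varphi'_u-\Psi_u$.
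\end{proof}

\begin{proof}[Proof of Theorem~\ref{dec}]
Put
\[
\lambda=6^k,\qquad\rho=d/\lambda,\qquad\eps=1/\log n,
\]
and let $L$ be given by Theorem~\ref{keevash} for $k$ and $\rho$. Implied constants depend only on $k$, $d$ and $\theta$. Choose a prime $p$ such that $m=n/p$ lies between $\log^4n$ and $2\log^4n$.

\medskip
\noindent\emph{Step 1. Bad sets and groups.}
Let $W\subseteq V_j$ and $i\ne j$. Expanding the square and applying \eqref{pairs} to the vertices and pairs in $W$ gives
\begin{equation}\label{mix}
\sum_{u\in V_i}\bigl(|N_j(\{u\})\cap W|-d|W|\bigr)^2=O(n^{3-\theta}).
\end{equation}
Call a set $S$ of at most $L$ vertices \emph{bad} if, for some part $V_j$ disjoint from $S$,
\[
\bigl||N_j(S)|-d^{|S|}n\bigr|>(|S|+1)\eps n.
\]
Otherwise call it \emph{good}. All sets covered by \eqref{pairs} are good.

Let $S$ be an inclusion-minimal bad set, with $V_j$ as above, and let $u\in S$. Put $W=N_j(S\setminus\{u\})$. Since $S\setminus\{u\}$ is good, the number of neighbours of $u$ in $W$ differs from $d|W|$ by more than $\eps n$. For given $S\setminus\{u\}$, equation \eqref{mix} leaves $O(n^{1-\theta}/\eps^2)$ possibilities for~$u$. Hence there are $O(n^{s-\theta/2})$ minimal bad sets of size~$s$.

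Partition each part uniformly at random into $p$ \emph{groups}, indexed by $\Z_p$, whose sizes are as equal as possible. We claim that the following hold with high probability.
\begin{enumerate}
\item[(A)] If $S$ is good and $g$ is a group in a part $V_j$ disjoint from $S$, then $|N_j(S)\cap g|=(d^{|S|}+O(\eps))m$.
\item[(B)] In any union of $k$ groups, one from each part, there is a set of $O(1)$ vertices meeting every bad set contained in this union.
\end{enumerate}
In (A), a deviation of $\eps m$ from the mean has probability at most $2e^{-\log^2n}$, and there are only polynomially many choices of $S$ and~$g$.

For (B), let $t=\lceil3q_0\rceil$, where $q_0=k/\theta$. A fixed set of $s=O(1)$ vertices lies in a specified union of $k$ groups with probability $O((m/n)^s)$. So this union contains $t$ disjoint minimal bad sets with probability $O((m^Ln^{-\theta/2})^t)=o(n^{-k})$. There are $p^k\le n^k$ unions. With high probability, then, a maximal family of disjoint minimal bad sets in any one of them covers at most $tL$ vertices, and these vertices meet every bad set in it.

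Fix partitions satisfying (A) and (B). From now on, ``a pair of groups'' means two groups from different parts.

\medskip
\noindent\emph{Step 2. The pieces.}
A \emph{line} is a vector $\ell=(\ell_1,\ldots,\ell_k)\in\Z_p^k$ of the form $\ell_i=\alpha+i\beta$, with $\alpha,\beta\in\Z_p$. As $p>k$ is prime, any two coordinates can be prescribed, and they determine the line.

Let $\sigma_0$ be the identity. A \emph{piece} is a pair $P=(\ell,\mathbf a)$, where $\ell$ is a line and $\mathbf a\in\{0,\ldots,5\}^k$. Its group in $V_i$ is the one with index $\sigma_{a_i}(\ell_i)$. We write $P\ni g$ if $g$ is a group of $P$. Every pair of groups lies in exactly $\lambda$ pieces, and every group lies in $\lambda p$ pieces.

We identify a line $\ell$ with the piece $(\ell,\mathbf 0)$. Let $\ell[i{:}a]$ be the piece obtained by changing $a_i$ to $a$, and define $\ell[i{:}a,j{:}b]$ likewise. The pieces $\ell$ and $\ell[i{:}a]$ have the same groups outside $V_i$.

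\medskip
\noindent\emph{Step 3. The number of edges in each piece.}
Let $E(g,g')$ be the number of edges between a pair of groups, and let $E(g)=\sum_{u\in g}\deg(u)$. By (A) and \eqref{pairs},
\[
E(g,g')=(d+O(\eps))m^2,\qquad E(g)=(d+O(\eps))pm^2.
\]
By divisibility, the number $E$ of edges between two parts does not depend on the parts. We find integers $e(P)$ with
\begin{equation}\label{eP}
e(P)=(\rho+O(\eps))m^2,\qquad\sum_{P\ni g,g'}e(P)=E(g,g')
\end{equation}
for all pieces and all pairs of groups. Start with integers $e(P)$ that are as equal as possible and have sum $E$. They satisfy the first condition, and the corrections below change each of them by $O(\eps m^2)$.

First we arrange that $\sum_{P\ni g}e(P)=E(g)$ for all~$g$. For the groups of $V_i$, the differences $E(g)-\sum_{P\ni g}e(P)$ form a function on $\Z_p$ with sum zero and norm $O(\eps pm^2)$. Write it as $\partial\varphi$ by Lemma~\ref{flow}(i). For each arc $(y,a)$, split $\varphi(y,a)$ as evenly as possible among the $p$ lines $\ell$ with $\ell_i=y$. Transfer the share of $\ell$ from $e(\ell)$ to $e(\ell[i{:}a])$. This corrects the sums for $V_i$ and changes none of those for the other parts. Do this for every~$i$.

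Next fix $i<j$. Let $F(y,z)$ be the difference $E(g,g')-\sum_{P\ni g,g'}e(P)$, where $g\subseteq V_i$ has index $y$ and $g'\subseteq V_j$ has index~$z$. The matrix $F$ has entries $O(\eps m^2)$, and all its row and column sums are zero. By Lemma~\ref{flow}(ii), $F(y,\cdot)=\partial\varphi_y$ with $\sum_y\varphi_y=0$. For each arc $(z,b)$, apply Lemma~\ref{flow}(i) to the function $y\mapsto\varphi_y(z,b)$. This yields integers $\psi(y,a,z,b)=O(\eps m^2)$ with
\[
F=\sum_{y,a,z,b}\psi(y,a,z,b)\,\bigl(\mathbf 1_{\sigma_a(y)}-\mathbf 1_y\bigr)\otimes\bigl(\mathbf 1_{\sigma_b(z)}-\mathbf 1_z\bigr).
\]
For each term, let $\ell$ be the line with $\ell_i=y$ and $\ell_j=z$. Add $\psi(y,a,z,b)$ to $e(\ell)$ and $e(\ell[i{:}a,j{:}b])$, and subtract it from $e(\ell[i{:}a])$ and $e(\ell[j{:}b])$. This establishes the second condition in \eqref{eP} for $V_i$ and $V_j$. For any other two parts the four changes cancel in pairs. Each piece takes part in $O(1)$ changes, so doing this for all $i<j$ proves \eqref{eP}.

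\medskip
\noindent\emph{Step 4. The degrees in each piece.}
Fix a group $g\subseteq V_i$. We find integers $x(u,P)$, for $u\in g$ and $P\ni g$, such that
\begin{gather}
x(u,P)=(\rho+O(\eps))m,\qquad\sum_{u\in g}x(u,P)=e(P),\label{x1}\\
\sum_{P\ni g,g'}x(u,P)=|N_j(\{u\})\cap g'|\quad\text{for all groups }g'\subseteq V_j,\ j\ne i.\label{x2}
\end{gather}
The real matrix with entries $\deg(u)e(P)/E(g)$ satisfies \eqref{x1}, and its row belonging to $u$ has sum $\deg(u)$. Since all its row and column sums are integers, its entries can be rounded up or down without changing these sums. Start with the rounded matrix.

For $j\ne i$, let $f_u(z)$ be the right side of \eqref{x2} minus the left side, where $g'\subseteq V_j$ has index~$z$. Then $\|f_u\|=O(\eps m)$ by (A). Each $f_u$ has sum zero by divisibility, and $\sum_{u\in g}f_u=0$ by \eqref{eP}. Take flows $\varphi_u$ from Lemma~\ref{flow}(ii).

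For each arc $(z,b)$, let $\ell$ be the line that contains $g$ and has $\ell_j=z$. Transfer $\varphi_u(z,b)$ from $x(u,\ell)$ to $x(u,\ell[j{:}b])$, for every $u\in g$. This establishes \eqref{x2} for $V_j$, and does not change the sums in \eqref{x2} for other parts. It preserves \eqref{x1}, because $\|\varphi_u\|=O(\eps m)$ and $\sum_u\varphi_u=0$. Doing this for all $j\ne i$ gives the required numbers.

\medskip
\noindent\emph{Step 5. Distributing the edges.}
Assign each edge of $G$, independently and uniformly, to one of the $\lambda$ pieces containing the groups of both its ends. Let $G_P$ be the graph on the groups of $P$ formed by the edges assigned to~$P$. By (A), with high probability the following hold.
\begin{enumerate}
\item[(C)] If $S$ is a good set of vertices of $G_P$, and $g$ is a group of $P$ disjoint from $S$, then $S$ has $(\rho^{|S|}+O(\eps))m$ common neighbours in $g$ in the graph $G_P$.
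\item[(D)] If $P,P'\ni g,g'$ and $u,u'\in g$ are distinct, then $(\rho^2+O(\eps))m$ vertices $w\in g'$ satisfy $uw\in G_P$ and $u'w\in G_{P'}$.
\end{enumerate}
Indeed, each of these polynomially many counts is binomial, and a deviation of $\eps m$ has probability at most $2e^{-\log^2n}$. Fix such an assignment.

We now adjust it so that every vertex $u$ of $G_P$ has exactly $x(u,P)$ neighbours in each other group of $P$. Each pair of groups $g,g'$ is treated separately. Let $P_1,\ldots,P_\lambda$ be the pieces containing it, and consider only edges between $g$ and $g'$.

The number of edges assigned to $P_t$ is $e(P_t)+O(\eps m^2)$. From each piece with a surplus, take the surplus edges out of the $O(\eps m)$ largest classes of a proper edge colouring with at most $2m$ colours. Give them to the pieces with a deficit. By \eqref{eP}, we can make $P_t$ receive exactly $e(P_t)$ edges for every~$t$. This reassigns $O(\eps m)$ edges at each vertex, so all degrees are within $O(\eps m)$ of their targets.

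Next we correct the degrees in $g$, for $t=1,\ldots,\lambda-1$ in turn. If some $u\in g$ has too many edges in $P_t$, then by \eqref{x1} some $u'\in g$ has too few. Choose $w\in g'$ with $uw$ assigned to $P_t$ and $u'w$ assigned to $P_\lambda$, and exchange the assignments of these two edges. No degree in $g'$ changes. We only allow vertices $w$ that have been chosen fewer than $\sqrt\eps\,m$ times.

Each vertex of $g$ takes part in $O(\eps m)$ exchanges, so there are $O(\eps m^2)$ exchanges in all. Thus at most $O(\sqrt\eps\,m)$ vertices $w$ are ever disallowed, and by (D) a choice is always possible. When $P_1,\ldots,P_{\lambda-1}$ are correct on $g$, so is $P_\lambda$, by \eqref{x2}.

Finally, correct the degrees in $g'$ by the same procedure with $g$ and $g'$ interchanged. The errors there are still $O(\eps m)$, and only $O(\sqrt\eps\,m)$ edges at any vertex have been reassigned, so the same argument applies. The degrees in $g$ are not affected.

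The graphs $G_P$ now partition the edges of $G$, and each of them is divisible. They satisfy (C) with $O(\sqrt\eps)$ in place of $O(\eps)$.

\medskip
\noindent\emph{Step 6. Decomposing a piece.}
Fix $P$, and let $Z$ be the set of $O(1)$ vertices given by (B) for its groups. Single vertices and pairs within a group are good. Hence the calculation \eqref{mix}, carried out in $G_P$ and followed by the Cauchy--Schwarz inequality, shows that
\begin{equation}\label{reg}
G_P\text{ has }\rho|W||W'|+o(m^2)\text{ edges between }W\text{ and }W'
\end{equation}
for any subsets $W,W'$ of two different groups. All $o(\cdot)$ terms are uniform in~$P$.

We remove the vertices $z\in Z$ one at a time. Suppose that the current graph is divisible and arises from $G_P$ by deleting $O(1)$ vertices and $O(1)$ edges at every remaining vertex. The neighbours of $z$ form $k-1$ sets of the same size $(\rho+o(1))m$. If $u$ is one of these neighbours, then $\{z,u\}$ is an edge of $G$ and is therefore good. So $u$ has $(\rho^2+o(1))m$ neighbours in each of the other $k-2$ sets.

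By \eqref{reg} and Theorem~\ref{blowup}, the neighbourhood of $z$ can be partitioned into copies of $K_{k-1}$. Together with $z$ they form edge-disjoint copies of $K_k$ covering all edges at~$z$. Delete their edges and the vertex~$z$. Every other vertex loses either no edge or exactly one edge to each other part, so the assumptions on the current graph are preserved.

When $Z$ has been removed, all sets of at most $L$ remaining vertices are good. By (C), the remaining divisible graph satisfies the hypothesis of Theorem~\ref{keevash}, and so it has a $K_k$-decomposition. Thus every $G_P$ has a $K_k$-decomposition, and their union decomposes~$G$.
\end{proof}

\section{Extending to other orders}\label{sec4}

If $n\equiv2\pmod4$ and $n>2$, there is no Hadamard matrix of order $n$, and one can only ask for a schedule that is nearly balanced. In every ordered Room square, two teams compete on $n/2-1$ boards on average. This average is an integer. Hence, unless the square is balanced, the largest and the smallest of the numbers \eqref{compete} differ by at least~$2$. Theorem~\ref{pattern} shows that this bound is attained whenever $n$ is the order of a large symmetric conference matrix.

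\begin{theorem}\label{conf}
Let $n\equiv2\pmod4$ be sufficiently large, and suppose that there is a symmetric conference matrix of order~$n$. Then there is an ordered Room square of order $n$ in which any two teams compete on $n/2-2$, $n/2-1$ or $n/2$ boards.
\end{theorem}

\begin{proof}
Let $W$ be the conference matrix, normalized so that its first row is $(0,1,\ldots,1)$. Then $W^2=(n-1)I$, and $W-I$ is a symmetric matrix with entries $\pm1$ satisfying $(W-I)^2=nI-2W$. Let $M$ be obtained from $W-I$ by deleting the first row, which is $(-1,1,\ldots,1)$. The rows of $M$ have sum zero, any two rows have inner product $\pm2$, and any two columns have inner product $-3$, $-1$ or~$1$. Apply Theorem~\ref{pattern} and formula \eqref{compete}.
\end{proof}

What remains of the existence problem for balanced Room squares, apart from the Hadamard conjecture itself, is a finite set of orders. Our threshold $n_0$ depends on the constants in Theorems~\ref{keevash} and~\ref{blowup} and is far beyond the reach of computation. Deciding whether a $\BRS(n)$ exists for every Hadamard order $n\ge8$ will require a different construction.

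\begin{thebibliography}{99}

\bibitem{And83} B.~A.~Anderson, \emph{Hyperplanes and balanced Howell rotations}, Ars Combin. \textbf{15} (1983), 163--168.

\bibitem{BKLOT17} B.~Barber, D.~K\"uhn, A.~Lo, D.~Osthus, A.~Taylor, \emph{Clique decompositions of multipartite graphs and completion of Latin squares}, J. Combin. Theory Ser. A \textbf{151} (2017), 146--201.

\bibitem{BH72} E.~R.~Berlekamp, F.~K.~Hwang, \emph{Constructions for balanced Howell rotations for bridge tournaments}, J. Combin. Theory Ser. A \textbf{12} (1972), 159--166.

\bibitem{DS92} J.~H.~Dinitz, D.~R.~Stinson, \emph{Room squares and related designs}, in: Contemporary Design Theory, Wiley, New York, 1992, 137--204.

\bibitem{DH82} D.~Z.~Du, F.~K.~Hwang, \emph{Symmetric skew balanced starters and complete balanced Howell rotations}, Trans. Amer. Math. Soc. \textbf{271} (1982), 409--413.

\bibitem{Fri08} J.~Friedman, \emph{A proof of Alon's second eigenvalue conjecture and related problems}, Mem. Amer. Math. Soc. \textbf{195} (2008), no.~910.

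\bibitem{Hil84} A.~J.~W.~Hilton, \emph{Hamiltonian decompositions of complete graphs}, J. Combin. Theory Ser. B \textbf{36} (1984), 125--134.

\bibitem{Hoe63} W.~Hoeffding, \emph{Probability inequalities for sums of bounded random variables}, J. Amer. Statist. Assoc. \textbf{58} (1963), 13--30.

\bibitem{Kee18} P.~Keevash, \emph{The existence of designs II}, arXiv:1802.05900.

\bibitem{KSS97} J.~Koml\'os, G.~N.~S\'ark\"ozy, E.~Szemer\'edi, \emph{Blow-up lemma}, Combinatorica \textbf{17} (1997), 109--123.

\bibitem{MW75} R.~C.~Mullin, W.~D.~Wallis, \emph{The existence of Room squares}, Aequationes Math. \textbf{13} (1975), 1--7.

\bibitem{PM55} E.~T.~Parker, A.~M.~Mood, \emph{Some balanced Howell rotations for duplicate bridge sessions}, Amer. Math. Monthly \textbf{62} (1955), 714--716.

\bibitem{Sch73} P.~J.~Schellenberg, \emph{On balanced Room squares and complete balanced Howell rotations}, Aequationes Math. \textbf{9} (1973), 75--90.

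\bibitem{Seb76} J.~Seberry Wallis, \emph{On the existence of Hadamard matrices}, J. Combin. Theory Ser. A \textbf{21} (1976), 188--195.

\bibitem{SV85} D.~R.~Stinson, S.~A.~Vanstone, \emph{A few more balanced Room squares}, J. Austral. Math. Soc. Ser. A \textbf{39} (1985), 344--352.

\bibitem{Wil74} R.~M.~Wilson, \emph{Constructions and uses of pairwise balanced designs}, Math. Centre Tracts \textbf{55} (1974), 18--41.

\end{thebibliography}

\end{document}
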